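\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

\title[Frieze determinants and bipolar orientations]{Frieze pattern determinants and bipolar orientations of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bipolar orientation, chordal graph, chromatic polynomial, determinant, frieze pattern, Hodge index theorem, Smith normal form}
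\subjclass[2020]{05C31, 05C50, 05E99, 14C17, 15A15}

\begin{abstract}
The generalized frieze pattern of a dissected polygon gives a symmetric matrix whose determinant and Smith normal form depend only on the sizes of the pieces. We show that its entries count bipolar orientations. The matrix is therefore defined for every graph, and chromatic polynomials deform it in one parameter. For all connected chordal graphs we compute the determinant and the Smith normal form of the deformed matrix; special cases are the theorem of Bessenrodt, Holm and J\o rgensen on $d$-angulations and the theorem of Graham and Pollak on trees. For an arbitrary $2$-connected graph we prove that the matrix of bipolar orientations is nonsingular with exactly one positive eigenvalue. We deduce that the Broline-Crowe-Isaacs value $2^{n-2}$ is the largest possible absolute value of its normalized determinant, and we find all graphs attaining it.
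\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Conway and Coxeter \cite{CC} classified frieze patterns of positive integers by triangulations of polygons. A fundamental region of the frieze of a triangulated $n$-gon can be completed to a symmetric $n\times n$-matrix with zero diagonal, and Broline, Crowe and Isaacs \cite{BCI} found that its determinant is always $-(-2)^{n-2}$.

Bessenrodt, Holm and J\o rgensen \cite{BHJ} extended the construction to $d$-angulations, and Bessenrodt \cite{B} to arbitrary dissections $\cD$. The $(i,j)$-entry of their matrix $M_\cD$ is the number of ways to choose an incident piece at each vertex passed in going counterclockwise from $i$ to $j$, when no $d$-gon may be chosen more than $d-2$ times.

\begin{Theorem}[\cite{BHJ}, Theorem 1.2; \cite{B}, Theorem 2.3]\label{thm:known}
Let $\cD$ be a dissection of an $n$-gon into pieces with $d_1,\ldots,d_\ell$ vertices. Then $\det M_\cD=(-1)^{n-1}\prod_\al(d_\al-1)$, and $M_\cD$ is equivalent over $\Z$ to the diagonal matrix with entries $d_1-1,\ldots,d_\ell-1,1,\ldots,1$.
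\end{Theorem}

Our purpose is to replace the dissected polygon by an arbitrary graph. Let $G$ be a connected graph with $n\ge2$ vertices. For vertices $i\ne j$ let $b_{ij}=b_{ij}(G)$ be the number of acyclic orientations of $G$ in which $i$ is the only source and $j$ is the only sink; these are called \emph{bipolar orientations}. We set $b_{ii}=0$ and
$$B_G=(b_{ij}).$$
Reversing all arrows shows that $B_G$ is symmetric. On all edges $ij$ the entry $b_{ij}$ has the same value, Crapo's invariant $\beta(G)$. In Section~\ref{sec:colour} we show that $M_\cD=B_G$, where $G$ consists of the sides of the polygon and the diagonals of $\cD$. In this case $\beta(G)=1$.

There is also a version with a parameter. Let $P(G,q)$ be the chromatic polynomial, let $G+ij$ be $G$ with an additional edge $ij$ (a loop if $i=j$), and put
$$M_G(q)=(m_{ij}),\qquad m_{ij}=\frac{P(G+ij,q)}{P(G,q)}.$$
If $G$ is $2$-connected, then $M_G(1)=B_G/\beta(G)$.

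A connected graph is chordal if and only if its maximal cliques can be numbered $C_1,\ldots,C_\ell$ so that for $\al\ge2$ the set $S_\al=C_\al\cap(C_1\cup\ldots\cup C_{\al-1})$ lies in one of the earlier cliques. We call $d_\al=|C_\al|$ the \emph{clique sizes} and $k_\al=|S_\al|$ the \emph{separator sizes}. For instance, turning each piece of a dissection into a clique gives a chordal graph with all $k_\al=2$. Our first result is proved in Section~\ref{sec:det}.

\begin{Theorem}\label{thm:chordal}
Let $G$ be a connected chordal graph with $n\ge2$ vertices, clique sizes $d_1,\ldots,d_\ell$ and separator sizes $k_2,\ldots,k_\ell$.
\begin{enumerate}
\item[(a)] We have
$$\det M_G(q)=(-1)^{n-1}\,\frac{\prod_{\al\ge1}(d_\al-q)}{\prod_{\al\ge2}(k_\al-q)}\,
\Bigl(1+\sum_{\al\ge1}\frac{q-1}{d_\al-q}-\sum_{\al\ge2}\frac{q-1}{k_\al-q}\Bigr).$$
\item[(b)] Let $q$ be an element of a principal ideal domain $R$ in which all $k_\al-q$ are units. Then $M_G(q)$ is defined over $R$. Let $f_1\mid\ldots\mid f_\ell$ be the elementary divisors of the diagonal matrix with entries $d_\al-q$, and let $\delta_r$ be the greatest common divisor of the $r\times r$-minors of $M_G(q)$. Then, up to units,
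$$\delta_{n-\ell}=1,\qquad \delta_{n-\ell+s}=f_1\cdots f_{s-1}\gcd(f_s,q-1)\quad(1\le s\le\ell-1).$$
\end{enumerate}
\end{Theorem}

As in \cite{BHJ}, the elementary divisors are the diagonal entries of the Smith normal form. The product of the first $r$ of them is $\delta_r$, so (a) and (b) determine them all. Theorem~\ref{thm:known} is the case $k_\al=2$, $q=1$. For a tree, $M_G(0)$ is the distance matrix, and we recover the determinant of Graham and Pollak \cite{GP} and the Smith normal form of Hou and Woo \cite{HW}. These are two members of a series of integer matrices with one member for each separator size; see Corollary~\ref{cor:integer}.

Theorem~\ref{thm:chordal} still depends on a decomposition of the graph into simple pieces. Our main result needs no decomposition. To state it, let $G^+$ be obtained from $G$ by joining any two non-adjacent vertices whose removal leaves at least three components. A \emph{$2$-tree} is a graph built from triangles by successive gluing along edges.

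\begin{Theorem}\label{thm:main}
Let $G$ be any $2$-connected graph with $n\ge3$ vertices.
\begin{enumerate}
\item[(a)] The matrix $B_G$ has one positive and $n-1$ negative eigenvalues.
\item[(b)] We have
$$0<(-1)^{n-1}\det B_G\le 2^{n-2}\beta(G)^n,$$
with equality on the right if and only if $G^+$ is a $2$-tree.
\item[(c)] Let $H$ be a $2$-connected chordal graph on the vertices of $G$, with clique sizes $d_\al$ and separator sizes $k_\al$. Suppose that $b_{ij}(G)=\beta(G)$ for all edges $ij$ of $H$, as is the case when $H$ is a subgraph of $G$. Then
$$(-1)^{n-1}\det B_G\le\frac{\prod_{\al\ge1}(d_\al-1)}{\prod_{\al\ge2}(k_\al-1)}\;\beta(G)^n,$$
with equality if and only if $M_G(1)=M_H(1)$.
\end{enumerate}
\end{Theorem}

Thus the determinant formulas of \cite{BCI}, \cite{BHJ} and \cite{B} are equality cases of inequalities for general graphs. Part (a) is proved in Section~\ref{sec:signature}, by exhibiting $B_G$ as a matrix of intersection numbers on an irreducible variety. Parts (b) and (c) are deduced in Section~\ref{sec:bounds}. For general graphs we do not determine the elementary divisors, and the best lower bound in (b) remains open; see Remark~\ref{rem:open}.
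\smallskip

Frieze determinants have been generalized before by allowing more general entries: cluster variables by Baur and Marsh \cite{BM}, weak friezes by Holm and J\o rgensen \cite{HJ}, and non-commutative friezes by Cuntz, Holm and J\o rgensen \cite{CHJ}. Bessenrodt \cite{B} also found a diagonal form for polynomially weighted walks. All these results concern polygons glued along diagonals. The elimination in Section~\ref{sec:det} extends that of \cite[Section 4]{BHJ}. Quotients of products over cliques and separators are familiar from matrix completion \cite{BJL}. For $k_\al=1$, Theorem~\ref{thm:chordal}(a) contains known formulas for distance matrices of block graphs \cite{GHH} and for $q$-distance matrices of trees \cite{BLP}.

Section~\ref{sec:signature} starts from the fact that bipolar orientations count the critical points of a product of linear forms, due to Varchenko \cite{V} for real arrangements and studied for graphs by Abrams and Kenyon \cite{AK}. The idea of applying inequalities of Hodge type to a variety of critical points is Huh's \cite{Huh}. Reinke and Silversmith \cite{RS} express values of chromatic polynomials at negative integers as intersection numbers. What we add is a deformation of the critical point equations which makes all the numbers $b_{ij}$ appear on a single variety.

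%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Colourings and bipolar orientations}\label{sec:colour}

We first relate the matrices $M_\cD$, $B_G$ and $M_G(q)$. The vertex set of $G$ is denoted by $V$, the identity matrix by $I$, and the all-ones matrix and vector by $J$ and $\one$. Our graphs are simple, except that adding or contracting an edge may create parallel edges, which do not affect $P(G,q)$, or loops, which make it zero.

For a graph with $n$ vertices put $\beta(G)=(-1)^nP'(G,1)$. The deletion-contraction rule for $P$ gives
\begin{equation}\label{eq:dc}
\beta(G)=\beta(G-e)+\beta(G/e)
\end{equation}
for each edge $e$ which is not a loop. We use three classical facts about a connected loopless graph $G$ with $n\ge2$.
\begin{itemize}
\item[(i)] If $ij$ is an edge, then $b_{ij}(G)=\beta(G)$ \cite[Section 7]{GZ}.
\item[(ii)] We have $\beta(G)=0$ if $G$ has a cut vertex, and $\beta(G)>0$ otherwise \cite{Cr}.
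\item[(iii)] A $2$-connected $G$ has $\beta(G)=1$ if and only if it is \emph{series-parallel}, that is, it contains no subdivision of $K_4$ \cite{Bry}.
\end{itemize}
Adding an arrow $i\to j$ is a bijection between the bipolar orientations of $G$ and of $G+ij$ with source $i$ and sink $j$. Hence
\begin{equation}\label{eq:beta}
b_{ij}(G)=\beta(G+ij)\qquad\text{for all }i,j\in V.
\end{equation}
If $G$ is $2$-connected, then $P(G,q)$ has a simple zero at $q=1$ by (ii), and \eqref{eq:beta} gives $M_G(1)=B_G/\beta(G)$. We also note that subdividing an edge (or a loop) of a connected graph with $n\ge2$ does not change $\beta$. Indeed, if \eqref{eq:dc} is applied to one of the two new edges, the deletion has a cut vertex.

\begin{Example}
Cycles and complete graphs both have $M_G(1)=J-I$. For the wheel with rim $1,2,3,4$ and centre $5$ we have $\beta(G)=3$ and
$$B_G=\begin{pmatrix}0&3&4&3&3\\3&0&3&4&3\\4&3&0&3&3\\3&4&3&0&3\\3&3&3&3&0\end{pmatrix}.$$
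The eigenvalues are $5\pm\sqrt{61},-2,-4,-4$. The determinant is $1152$, while the bound in Theorem~\ref{thm:main}(b) is $2^3\cdot3^5=1944$.
\end{Example}

For a large integer $q$, the number $c_{ij}:=1-m_{ij}$ is the probability that $i$ and $j$ have the same colour in a uniformly random proper $q$-colouring. This leads to a gluing rule.

\begin{Lemma}\label{lem:glue}
Let $G=G_1\cup G_2$, where $G_1\cap G_2$ is a complete graph on a set $S$ of $k$ vertices. Then $M_{G_1}(q)$ and $M_{G_2}(q)$ are the corresponding principal submatrices of $M_G(q)$, and for $i\in G_1$, $j\in G_2$ we have
\begin{equation}\label{eq:glue}
c_{ij}=\sum_{s\in S}c_{is}c_{sj}+\frac1{q-k}\Bigl(1-\sum_{s\in S}c_{is}\Bigr)\Bigl(1-\sum_{s\in S}c_{sj}\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
These are identities of rational functions, so we may take $q$ to be a large integer. Any two proper colourings of $S$ differ by a permutation of the colours, and so they have equally many extensions to $G_1$, and equally many to $G_2$. Thus a uniform colouring of $G$ restricts to uniform colourings of $G_1$ and $G_2$, and these are independent once the colouring of $S$ is fixed. Given that colouring, $i$ has the colour of $s\in S$ with probability $c_{is}$, and the other $q-k$ colours are equally likely. The same holds for $j$. Summing over the common colour gives \eqref{eq:glue}.
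\end{proof}

If $G_1,G_2$ are $2$-connected and $S=\{v,w\}$, we may put $q=1$. Expanding \eqref{eq:glue} then yields the Ptolemy relation
\begin{equation}\label{eq:ptolemy}
m_{ij}=m_{iv}m_{wj}+m_{iw}m_{vj}.
\end{equation}

\begin{Proposition}\label{prop:sp}
Let $G$ be $2$-connected and series-parallel. Then $G^+$ is built from cycles by successive gluing along edges, and
$$B_G=B_{G^+}=M_H(1),$$
where $H$ is the chordal graph obtained by turning each of these cycles into a clique. If $G$ is the graph of a dissection $\cD$, then $G^+=G$, the cycles are the pieces of $\cD$, and $B_G=M_\cD$.
\end{Proposition}

\begin{proof}
Suppose that $v,w$ are non-adjacent and that $G-\{v,w\}$ has at least three components. Identifying $v$ and $w$ in $G+ij$ gives a graph with a loop or a cut vertex, so $B_{G+vw}=B_G$ by \eqref{eq:dc} and \eqref{eq:beta}. As $v$ and $w$ are joined by three internally disjoint paths, the new edge does not alter the components left after removing any two vertices. We can therefore add the edges of $G^+$ one at a time, and we get $B_{G^+}=B_G$ and $G^{++}=G^+$. In particular $\beta(G^+)=1$, so $G^+$ is series-parallel.

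If two vertices $v,w$ of a series-parallel graph are joined by three internally disjoint paths, then removing $v,w$ separates the interiors of these paths from each other, since otherwise there is a subdivision of $K_4$. Hence in $G^+$ any two such vertices are adjacent. This property passes to induced subgraphs. A $2$-connected graph which is not a cycle contains such a pair $v,w$. So either $G^+$ is a cycle, or it splits along an edge $vw$ into two smaller $2$-connected series-parallel graphs with the same property. By induction it is built from cycles.

When a cycle or a clique is glued along an edge $vw$, Lemma~\ref{lem:glue} and \eqref{eq:ptolemy} describe the new matrix at $q=1$. The old entries are kept, distinct vertices of the new piece get the entry $1$, and $m_{ij}=m_{iv}+m_{iw}$ for $i$ old and $j$ new. The rule is the same for cycles and for cliques, whence $B_{G^+}=M_H(1)$. It is also the recursion satisfied by $M_\cD$; see \cite[Corollary 2.6]{BHJ} and \cite[Section 3]{B}. Finally, the graph of a dissection is Hamiltonian, so removing two vertices leaves at most two components.
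\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determinants and elementary divisors for chordal graphs}\label{sec:det}

In the situation of Theorem~\ref{thm:chordal} we write $a_\al=d_\al-q$ and, for $\al\ge2$,
$$T_\al=C_\al\setminus S_\al,\qquad u_\al=(k_\al-q)^{-1},\qquad\text{so that}\quad 1+u_\al|T_\al|=u_\al a_\al.$$
By Lemma~\ref{lem:glue},
\begin{equation}\label{eq:rec}
c_{vi}=u_\al\Bigl(\sum_{s\in S_\al}c_{si}-1\Bigr)\qquad\text{for }v\in T_\al,\ i\in C_1\cup\ldots\cup C_{\al-1}.
\end{equation}
Hence the entries of $M=M_G(q)$ lie in $\Z[q,u_2,\ldots,u_\ell]$, and they can be specialized as in part (b) of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Add an index $*$ to $V$, and consider
$$N=\begin{pmatrix}J-M&\one\\ \one^T&1\end{pmatrix},\qquad N_0=\begin{pmatrix}J-M&\one\\ \one^T&q\end{pmatrix}.$$
Subtracting the last row of $N$ from the others shows that $\det N=(-1)^n\det M$, and that $N$ and $M$ have isomorphic cokernels.

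We regard $N_0$ as the matrix of a bilinear form in a basis $x_v$ $(v\in V)$, $x_*$, and make the unitriangular change of basis
$$x_v'=x_v\ \ (v\in C_1),\qquad x_*'=x_*-\sum_{v\in C_1}x_v,\qquad x_v'=x_v-u_\al\Bigl(\sum_{s\in S_\al}x_s-x_*\Bigr)\ \ (v\in T_\al).$$
The vector $x_*'$ is orthogonal to the $x_v$ with $v\in C_1$ and has square $-a_1$. For $v\in T_\al$, the vector $x_v'$ is orthogonal to the $x_i$ from earlier cliques by \eqref{eq:rec}, and to $x_*$ because $1-u_\al(k_\al-q)=0$. Its product with $x_w'$ for $w\in T_\al$ is $u_\al$ if $w\neq v$, and $1+u_\al$ if $w=v$. So $N_0$ becomes the block diagonal matrix
$$D=I\oplus(-a_1)\oplus\bigoplus_{\al\ge2}(I+u_\al J).$$
Accordingly $N$ becomes $D+(1-q)\phi\phi^T$, where $\phi$ lists the coefficients of $x_*$ in the new basis vectors. These are $0$ on $C_1$, $1$ at $*$, and $u_\al$ on $T_\al$.

(a) We have $\det D=-a_1\prod_{\al\ge2}u_\al a_\al$ and
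$$\phi^TD^{-1}\phi=-\frac1{a_1}+\sum_{\al\ge2}\frac{u_\al|T_\al|}{a_\al}=\sum_{\al\ge2}u_\al-\sum_{\al\ge1}\frac1{a_\al}.$$
The formula follows from $\det N=(1+(1-q)\phi^TD^{-1}\phi)\det D$.

(b) The cokernel of $D+(1-q)\phi\phi^T$ is generated by elements $g_*$ and $g_v$ $(v\notin C_1)$. With $g=g_*+\sum_{\al\ge2}u_\al\sum_{v\in T_\al}g_v$, the relations are
$$-a_1g_*=(q-1)g,\qquad g_v+u_\al\sum_{w\in T_\al}g_w=(q-1)u_\al g\quad(v\in T_\al).$$
They force all $g_v$ with $v\in T_\al$ to be equal to one element $g_\al$. Put $g_1=-g_*$. Since $u_\al$ is a unit, the relations now read $a_\al g_\al=(q-1)g$ for $1\le\al\le\ell$. Using these and $u_\al|T_\al|=u_\al a_\al-1$, the definition of $g$ becomes $\sum_\al g_\al=\tau g$, where $\tau=(q-1)\sum_{\al\ge2}u_\al-1$. In the generators $g_1,\ldots,g_\ell,-g$, the cokernel of $M$ is therefore presented by the rows of
$$A=\begin{pmatrix}a_1&&&q-1\\&\ddots&&\vdots\\&&a_\ell&q-1\\1&\cdots&1&\tau\end{pmatrix}.$$
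Thus the Smith normal forms of $M$ and $A$ agree except for $n-\ell-1$ further entries $1$, and $\delta_{n-\ell+s}$ is the greatest common divisor of the minors of $A$ of size $s+1$. For $s=0$ this is $1$.

Let $1\le s\le\ell-1$. Write $a_K=\prod_{\al\in K}a_\al$ for $K\subseteq\{1,\ldots,\ell\}$, and label the last row and column of $A$ by $*$. Each term of a minor of size $s+1$ is a multiple of some $a_K$ with $|K|=s$, or of some $(q-1)a_K$ with $|K|=s-1$. Conversely, all these elements are minors up to sign. For the first kind take rows $K\cup\{*\}$ and columns $K\cup\{\al\}$, where $\al\notin K$. For the second take rows $K\cup\{\al,*\}$ and columns $K\cup\{\al',*\}$, where $\al,\al'\notin K$ are distinct. Since the $a_K$ with $|K|=s$ have greatest common divisor $f_1\cdots f_s$, the assertion follows.
\end{proof}

If all $k_\al$ are equal to $k$ and $q=k-1$, then \eqref{eq:rec} becomes
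$$m_{vi}=\sum_{s\in S_\al}m_{si}-(k-2).$$
This integral recursion computes distances for $k=1$ and generalized friezes for $k=2$.

\begin{Corollary}\label{cor:integer}
\begin{enumerate}
\item[(a)] Let $G$ be $2$-connected and series-parallel, and let $d_1,\ldots,d_\ell$ be the lengths of the cycles from which $G^+$ is built. Then the conclusions of Theorem~\ref{thm:known} hold for $B_G$.
\item[(b)] Let $G$ be built from $\ell\ge2$ complete graphs $K_d$ by successive gluing along cliques of size $k$, where $1\le k<d$. Put
$$a=d-k+1,\qquad \gamma=\gcd(a,k-2),\qquad \lambda=a(k-1)-\ell(a-1)(k-2).$$
Then $\det M_G(k-1)=(-1)^{n-1}a^{\ell-1}\lambda$, and the elementary divisors over $\Z$ are
$$\underbrace{1,\ldots,1}_{n-\ell},\ \gamma,\ \underbrace{a,\ldots,a}_{\ell-2},\ a|\lambda|/\gamma.$$
\end{enumerate}
\end{Corollary}

\begin{proof}
For (a) apply Theorem~\ref{thm:chordal} with $q=1$ to the graph $H$ of Proposition~\ref{prop:sp}. For (b) apply it with $q=k-1$; then all $f_s$ are equal to $a$.
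\end{proof}

For $k=2$ we have $\gamma=\lambda=a=d-1$, so (b) contains \cite[Theorem 1.2]{BHJ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The signature for arbitrary graphs}\label{sec:signature}

We now prove Theorem~\ref{thm:main}(a). The input from algebraic geometry is the following form of the Hodge index theorem; see \cite[Theorem 4.6]{BH}, and \cite[Section 1.6]{L} for background.

\begin{Theorem}\label{thm:hodge}
Let $X$ be an irreducible complex projective variety of dimension $r+2$, and let $\eta,h_1,\ldots,h_n$ be nef divisor classes on $X$. Then the matrix of intersection numbers $(h_ih_j\eta^r)_{i,j}$ has at most one positive eigenvalue.
\end{Theorem}

Let $G=(V,E)$ be a connected simple graph with $n\ge3$, and let
$$U=\{z\in\C^V : z_v\ne z_w\text{ for all }vw\in E\}.$$
We attach two complex parameters $s_e,t_e$ to each unoriented edge $e$. For $z\in U$ and $v\in V$ put
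$$p_v=p_v(z;s,t)=\sum_{w:\,vw\in E}\frac{s_{vw}+t_{vw}z_w}{z_v-z_w}.$$
For $t=0$ these are the partial derivatives of $\sum s_{vw}\log(z_v-z_w)$, as in \cite{AK,V}. For every $A\subseteq V$ and $c\in\C$ we have
\begin{equation}\label{eq:key}
\sum_{v\in A}(z_v-c)p_v=\sum_{e\subseteq A}(s_e+ct_e)+\sum_{\substack{vw\in E\\ v\in A,\ w\notin A}}\frac{(z_v-c)(s_{vw}+t_{vw}z_w)}{z_v-z_w},
\end{equation}
because an edge $e=vw$ inside $A$ satisfies
$$(z_v-c)(s_e+t_ez_w)-(z_w-c)(s_e+t_ez_v)=(z_v-z_w)(s_e+ct_e).$$

\begin{Lemma}\label{lem:count}
Let $i\ne j$. For all complex values of $(z_i,z_j,s,t)$ sufficiently close to $(0,1,\one,0)$, the equations
\begin{equation}\label{eq:system}
p_v=0\qquad(v\in V\setminus\{i,j\})
\end{equation}
have exactly $b_{ij}$ solutions $z\in U$ with the given coordinates $z_i,z_j$.
\end{Lemma}

\begin{proof}
We begin at the point $(0,1,\one,0)$, where the statement is known \cite{AK,V}. Conjugating $p_v=0$ shows that $z_v$ is the mean of its neighbours $z_w$ with the positive weights $|z_v-z_w|^{-2}$. By the maximum principle a solution is real and lies in $[0,1]^V$. Directing each edge towards the larger value therefore gives a bipolar orientation with source $i$ and sink $j$.

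Conversely, the real points with $z_i=0$, $z_j=1$ which induce a given bipolar orientation form a non-empty open convex subset of $\R^{n-2}$. It is bounded, as every vertex lies on a directed path from $i$ to $j$. The function $\sum_{vw\in E}\log|z_v-z_w|$ tends to $-\infty$ at the boundary of this set, and its Hessian is negative definite because $G$ is connected. So it has exactly one critical point there. Hence \eqref{eq:system} has $b_{ij}$ solutions, each with invertible Jacobian.

By the implicit function theorem, these solutions have disjoint neighbourhoods each of which contains exactly one solution for all nearby parameters. To exclude further solutions, consider a sequence of solutions whose parameters tend to $(0,1,\one,0)$. After passing to a subsequence it converges to some $\zeta\in(\PP^1)^V$. It suffices to prove $\zeta\in U$, for then $\zeta$ is one of the solutions already found.

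\emph{Case 1:} The set $A=\{v:\zeta_v=\infty\}$ is not empty. Take $c=0$ in \eqref{eq:key}. The left side is zero since $i,j\notin A$. Each summand on the right tends to $1$, and there is at least one summand. This is a contradiction.

\emph{Case 2:} All $\zeta_v$ are finite, but the two ends of some edge have the same limit. Let $A$ be the set of all vertices with this limit. It contains at most one of $i,j$. Let $a$ be that vertex if there is one, and any vertex of $A$ otherwise, and take $c=z_a$. Again the left side of \eqref{eq:key} is zero. The first sum on the right tends to the number of edges inside $A$, which is positive, and the second sum tends to zero. This is also a contradiction.
\end{proof}

\begin{Proposition}\label{prop:lorentz}
For every connected graph $G$ with $n\ge2$, the matrix $B_G$ has at most one positive eigenvalue.
\end{Proposition}

\begin{proof}
The case $n=2$ is clear, so let $n\ge3$. Choose an edge at each vertex $v$. Let $\theta_v\in\C^E\times\C^E$ have the entries $(s_e,t_e)=(z_v,-1)$ on this edge and zero elsewhere. It depends only on the coordinate $z_v$, and
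\begin{equation}\label{eq:theta}
p_v(z;\theta_v)=1,\qquad p_w(z;\theta_v)=0\quad(w\ne v).
\end{equation}
So for every $z\in U$ the linear map $(s,t)\mapsto(p_v)_{v\in V}$ is surjective. It follows that
$$X^\circ=\{(z,[s:t])\in U\times\PP^{2|E|-1} : p_v=0\text{ for all }v\in V\}$$
is a projective bundle over $U$ with fibres of dimension $2|E|-n-1\ge0$. Hence $X^\circ$ is irreducible of dimension $2|E|-1$.

Let $L$ be the space of all $(s,t)$ with $\sum s_e=\sum t_e=0$, and put $r=\dim\PP(L)=2|E|-3$. Taking $A=V$ and arbitrary $c$ in \eqref{eq:key} shows that $X^\circ\subseteq U\times\PP(L)$. Let $X$ be the closure of $X^\circ$ in $(\PP^1)^V\times\PP(L)$; it has dimension $r+2$. The hyperplane classes of the factors pull back to nef classes $h_v$ $(v\in V)$ and $\eta$ on $X$. By Theorem~\ref{thm:hodge} it is enough to show that
$$h_ih_j\eta^r=b_{ij}\qquad\text{for all }i,j\in V.$$
For $i=j$ both sides vanish. For $i\ne j$ the left side is the number of points in a general fibre of the projection
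$$X\to\PP^1\times\PP^1\times\PP(L),\qquad(z,[s:t])\mapsto(z_i,z_j,[s:t]),$$
whose source and target have the same dimension. A general fibre lies in $X^\circ$, since $X\setminus X^\circ$ has smaller dimension.

Let $(z_i,z_j,s,t)$ range over an open set on which Lemma~\ref{lem:count} applies. As $z_i\ne z_j$, there are unique $\mu,\nu\in\C$ with
$$(s',t'):=(s,t)+\mu\theta_i+\nu\theta_j\in L.$$
By \eqref{eq:theta}, replacing $(s,t)$ by $(s',t')$ does not change the system \eqref{eq:system}. For parameters in $L$ this system implies $p_i=p_j=0$, by \eqref{eq:key} with $A=V$ and $c=z_j$ or $c=z_i$. So if $(s',t')\ne0$, the fibre of $X^\circ$ over $(z_i,z_j,[s':t'])$ has exactly $b_{ij}$ points. The map $(z_i,z_j,s,t)\mapsto(z_i,z_j,s',t')$ is a holomorphic family of linear projections onto $L$, and hence is open. Thus the fibres have $b_{ij}$ points over a non-empty open set in the Euclidean topology. Such a set is Zariski dense, so a general fibre has $b_{ij}$ points.
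\end{proof}

It remains to exclude the eigenvalue zero. We use the following observation about a real symmetric form with at most one positive eigenvalue. If $x$ is isotropic and not orthogonal to $x'$, then the plane spanned by $x,x'$ has signature $(1,1)$, and its orthogonal complement $W$ is negative semidefinite. Hence $x^\perp=\R x\oplus W$ is negative semidefinite. If the form is nonsingular, then $W$ is negative definite, and the only isotropic vectors in $x^\perp$ are the multiples of $x$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The trace of $B_G$ is zero, so by Proposition~\ref{prop:lorentz} we only have to show that $B_G$ is nonsingular. We use induction on $n$, starting with a single edge for $n=2$.

Let $n\ge3$. There is an edge $e=vw$ for which $G/e$ has no cut vertex. Indeed, if $e$ belongs to a minimal $2$-connected spanning subgraph $G_0$, then $\beta(G_0-e)=0$, and so $\beta(G_0/e)>0$. Let $\bar w$ be the contracted vertex, and let $\pi:\R^V\to\R^{V(G/e)}$ add the coordinates at $v$ and $w$. By \eqref{eq:dc} and \eqref{eq:beta},
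\begin{equation}\label{eq:split}
B_G=B_{G-e}+\pi^TB_{G/e}\,\pi.
\end{equation}
Let $G'$ arise from $G$ by subdividing $e$ with a new vertex $u$. Since subdivision preserves $\beta$, the submatrix of $B_{G'}$ indexed by $V$ is $B_G$. For $j\in V$, deleting $uv$ from $G'+uj$ gives a subdivision of $G-e+wj$, and contracting it gives $G+vj$. Therefore
\begin{equation}\label{eq:newrow}
b_{uj}(G')=b_{wj}(G-e)+b_{vj}(G).
\end{equation}
The graphs $G'$, $G-e$ and $G/e$ are connected, so Proposition~\ref{prop:lorentz} applies to all three. We write $\eps_i$ for the standard basis vectors, which are isotropic.

Suppose that $B_Gy=0$, and extend $y$ by $y_u=0$. For the form $B_{G'}$, the vector $y$ is isotropic and lies in the orthogonal complement $W$ of the plane spanned by $\eps_v,\eps_w$. As $b_{vw}(G')=\beta(G)>0$, this plane has signature $(1,1)$ and $W$ is semidefinite. Hence $y$ is orthogonal to $W$ as well, and $B_{G'}y=0$. Now \eqref{eq:newrow} and then \eqref{eq:split} give
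$$(B_{G-e}\,y)_w=0,\qquad(B_{G/e}\,\pi y)_{\bar w}=0.$$
Row $w$ of $B_{G-e}$ is not zero, since $b_{wv}(G-e)=\beta(G)$, and $B_{G/e}$ is nonsingular by induction. By the observation above, both terms on the right of
$$0=y^TB_Gy=y^TB_{G-e}\,y+(\pi y)^TB_{G/e}(\pi y)$$
are at most zero. So both vanish, and $\pi y$ is a multiple of $\eps_{\bar w}$. This means that $y$ is supported on $\{v,w\}$. Rows $v$ and $w$ of the equation $B_Gy=0$ then show that $y=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharp bounds for the determinant}\label{sec:bounds}

Throughout this section $G$ is $2$-connected with $n\ge3$, and $M=(m_{ij})=B_G/\beta(G)$. By \eqref{eq:dc} we have $m_{ij}\ge1$ for $i\ne j$, with equality on edges. We write $M[S,T]$ for the submatrix with rows $S$ and columns $T$, and put $\Delta(S)=|\det M[S,S]|$.

The next lemma is a form of Fischer's inequality. Its use along a chordal graph is known from determinant maximizing completions; see \cite{GJSW} for positive definite matrices and \cite{PV} for matrices with one positive eigenvalue.

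\begin{Lemma}\label{lem:fischer}
Let $S\subseteq T\subseteq V$ with $|S|\ge2$, and let $v\notin T$. Then $\Delta(S),\Delta(T)>0$ and
$$\frac{\Delta(T\cup\{v\})}{\Delta(T)}\le\frac{\Delta(S\cup\{v\})}{\Delta(S)},$$
with equality if and only if $M[v,T]=M[v,S]\,M[S,S]^{-1}M[S,T]$.
\end{Lemma}

\begin{proof}
Equip $\R^V$ with the form $M$. The subspace $\R^S$ contains a plane of signature $(1,1)$, so by Theorem~\ref{thm:main}(a) the space $(\R^S)^\perp$ is negative definite. In particular $\R^S$ is nondegenerate, and likewise $\R^T$. Let $x_S,x_T$ be the orthogonal projections of $\eps_v$ to $(\R^S)^\perp$ and $(\R^T)^\perp$. The two quotients in the lemma are $-x_T^TMx_T$ and $-x_S^TMx_S$. Since $x_T$ is an orthogonal projection of $x_S$ inside the definite space $(\R^S)^\perp$, the inequality follows. Equality means that $x_S$ is orthogonal to $\R^T$, which is the stated condition.
\end{proof}

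\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
A $2$-connected graph can be built from any of its cycles by adding \emph{ears}, that is, paths which meet the part already built exactly in their two distinct ends. We regard the initial cycle as an edge, for which $\Delta=1$, together with a first ear.

Consider an ear $v_0,v_1,\ldots,v_r,w$ with $r\ge1$ inner vertices. Add these in order, and apply Lemma~\ref{lem:fischer} to $v_j$ with $S=\{v_{j-1},w\}$. Here $\Delta(S)=m_{v_{j-1}w}^2$ and $\Delta(S\cup\{v_j\})=2m_{v_{j-1}w}m_{v_jw}$. So the ear multiplies $\Delta$ by at most
$$\prod_{j=1}^r\frac{2m_{v_jw}}{m_{v_{j-1}w}}=\frac{2^r}{m_{v_0w}}\le2^r.$$
It follows that $|\det M|\le2^{n-2}$. The sign of the determinant is given by part (a).

Suppose that $|\det M|=2^{n-2}$. Then equality holds at every step, for every choice of the initial cycle and of the vertex $w$ on it. On the first ear put $\rho_{ij}=m_{v_iv_j}/(m_{v_iw}m_{v_jw})$. For $i<j$ the equality condition of Lemma~\ref{lem:fischer} says
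$$m_{v_iv_j}m_{v_{j-1}w}=m_{v_iv_{j-1}}m_{v_jw}+m_{v_{j-1}v_j}m_{v_iw},$$
that is, $\rho_{ij}=\rho_{i,j-1}+\rho_{j-1,j}$. Hence $\rho$ is additive along the ear. Whenever four vertices $x,y,z,w$ occur in this order on a cycle of $G$, we therefore have
$$m_{xz}m_{yw}=m_{xy}m_{zw}+m_{yz}m_{xw}>m_{xy}m_{zw}.$$
The branch vertices of a subdivided $K_4$ would occur on one cycle in the order $x,y,z,w$ and on another in the order $x,z,y,w$, giving two opposite strict inequalities. So $G$ is series-parallel. By Corollary~\ref{cor:integer}(a), $|\det M|=\prod(d_\al-1)$, where $\sum(d_\al-2)=n-2$. Since $d-1<2^{d-2}$ for $d\ge4$, all $d_\al$ are equal to $3$, and $G^+$ is a $2$-tree.

Conversely, if $G^+$ is a $2$-tree, then $G$ is series-parallel and the same corollary gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $C_1,\ldots,C_\ell$ be the maximal cliques of $H$, numbered as in the introduction. All $k_\al$ are at least $2$, because $H$ is $2$-connected. By assumption $M$ restricts to $J-I$ on every clique $S$ of $H$, so $\Delta(S)=|S|-1$.

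Start with $C_1$, and add the remaining vertices one at a time, clique by clique. When adding $v\in C_\al\setminus S_\al$, apply Lemma~\ref{lem:fischer} with $S$ the set of vertices of $C_\al$ already present. This gives
$$|\det M|\le(d_1-1)\prod_{\al\ge2}\ \prod_{r=k_\al}^{d_\al-1}\frac r{r-1}=\frac{\prod_{\al\ge1}(d_\al-1)}{\prod_{\al\ge2}(k_\al-1)}.$$
If equality holds, the conditions of Lemma~\ref{lem:fischer} determine all entries of $M$ by a recursion which depends only on $H$. By Theorem~\ref{thm:chordal}(a), equality does hold for $G=H$. Hence it holds if and only if $M=M_H(1)$.
\end{proof}

\begin{Remark}\label{rem:open}
In the last product, the $j$-th vertex contributes a factor $r/(r-1)$ with $r\le j-1$. Thus $|\det M_G(1)|\ge n-1$ for all $2$-connected chordal graphs, and by Proposition~\ref{prop:sp} also for all $2$-connected series-parallel graphs. Cycles and complete graphs attain this value. We do not know whether the same lower bound holds for every $2$-connected graph.
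\end{Remark}

\begin{thebibliography}{99}

\bibitem{AK} A.~Abrams, R.~Kenyon, \emph{Fixed-energy harmonic functions}, Discrete Analysis 2017, Paper No.~18.

\bibitem{BLP} R.~B.~Bapat, A.~K.~Lal, S.~Pati, \emph{A $q$-analogue of the distance matrix of a tree}, Linear Algebra Appl. 416 (2006), 799--814.

\bibitem{BJL} W.~W.~Barrett, C.~R.~Johnson, M.~Lundquist, \emph{Determinantal formulae for matrix completions associated with chordal graphs}, Linear Algebra Appl. 121 (1989), 265--289.

\bibitem{BM} K.~Baur, R.~J.~Marsh, \emph{Categorification of a frieze pattern determinant}, J. Combin. Theory Ser. A 119 (2012), 1110--1122.

\bibitem{B} C.~Bessenrodt, \emph{Conway-Coxeter friezes and beyond: Polynomially weighted walks around dissected polygons and generalized frieze patterns}, J. Algebra 442 (2015), 80--103; arXiv:1412.1726.

\bibitem{BHJ} C.~Bessenrodt, T.~Holm, P.~J\o rgensen, \emph{Generalized frieze pattern determinants and higher angulations of polygons}, J. Combin. Theory Ser. A 123 (2014), 30--42; arXiv:1305.1098.

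\bibitem{BH} P.~Br\"and\'en, J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020), 821--891.

\bibitem{BCI} D.~Broline, D.~W.~Crowe, I.~M.~Isaacs, \emph{The geometry of frieze patterns}, Geom. Dedicata 3 (1974), 171--176.

\bibitem{Bry} T.~H.~Brylawski, \emph{A combinatorial model for series-parallel networks}, Trans. Amer. Math. Soc. 154 (1971), 1--22.

\bibitem{CC} J.~H.~Conway, H.~S.~M.~Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. 57 (1973), 87--94 and 175--183.

\bibitem{Cr} H.~H.~Crapo, \emph{A higher invariant for matroids}, J. Combin. Theory 2 (1967), 406--417.

\bibitem{CHJ} M.~Cuntz, T.~Holm, P.~J\o rgensen, \emph{Non-commutative friezes and their determinants, the non-commutative Laurent phenomenon for weak friezes, and frieze gluing}, arXiv:2410.13507.

\bibitem{GHH} R.~L.~Graham, A.~J.~Hoffman, H.~Hosoya, \emph{On the distance matrix of a directed graph}, J. Graph Theory 1 (1977), 85--88.

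\bibitem{GP} R.~L.~Graham, H.~O.~Pollak, \emph{On the addressing problem for loop switching}, Bell System Tech. J. 50 (1971), 2495--2519.

\bibitem{GZ} C.~Greene, T.~Zaslavsky, \emph{On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs}, Trans. Amer. Math. Soc. 280 (1983), 97--126.

\bibitem{GJSW} R.~Grone, C.~R.~Johnson, E.~M.~S\'a, H.~Wolkowicz, \emph{Positive definite completions of partial Hermitian matrices}, Linear Algebra Appl. 58 (1984), 109--124.

\bibitem{HJ} T.~Holm, P.~J\o rgensen, \emph{Weak friezes and frieze pattern determinants}, Proc. Amer. Math. Soc. 152 (2024); arXiv:2212.11723.

\bibitem{HW} Y.~Hou, C.~Woo, \emph{Distance unimodular equivalence of graphs}, Linear Multilinear Algebra 56 (2008), 611--626.

\bibitem{Huh} J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.

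\bibitem{L} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, Berlin, 2004.

\bibitem{PV} M.~Putinar, P.~K.~Vishwakarma, \emph{Hyperbolic distance matrix completion}, arXiv:2609.10403.

\bibitem{RS} B.~Reinke, R.~Silversmith, \emph{Stable curves and chromatic polynomials}, arXiv:2411.17551.

\bibitem{V} A.~Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compos. Math. 97 (1995), 385--401.

\end{thebibliography}

\end{document}
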